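# Kodaira–Saito vanishing for nef line bundles: irregular Hodge filtrations and wild twistor D-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabbah proved Kodaira–Saito vanishing for the irregular Hodge filtration and an ample line bundle. We extend this theorem to every nef line bundle $L$. The range of vanishing is explicit, in terms of the numerical dimensions of $L$ on subvarieties and the fibres of the $\mathcal D$-module. We prove the same result for all mixed twistor $\mathcal D$-modules, including wild ones. For constant coefficients we deduce that $H^q(X,\Omega^p_X\otimes L)=0$ for $p+q>\max_{\dim Z\ge p}\,(2\dim Z-\nu(L|_Z))$. This contains the Akizuki–Nakano theorem and the Kawamata–Viehweg theorem for nef line bundles.

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n$. Subvarieties are closed and irreducible. For a module $\mathcal E$ over $\mathcal A=\operatorname{Sym}T_X$, put
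$$\operatorname{Dol}(\mathcal E)=[\mathcal E\to\Omega^1_X\otimes\mathcal E\to\dots\to\Omega^n_X\otimes\mathcal E],$$
in degrees $-n,\dots,0$. For $\mathcal E=\operatorname{gr}^FM$ this is the graded de Rham complex of a filtered $\mathcal D$-module. Kodaira–Saito vanishing is the statement
$$H^i(X,\operatorname{Dol}(\mathcal E)\otimes L)=0=H^{-i}(X,\operatorname{Dol}(\mathcal E)\otimes L^{-1})\qquad(i>0).\tag{KS}$$

### Previous results

For ample $L$, (KS) is due to Saito [Sai] for mixed Hodge modules and to Sabbah [Sab24] for irregular mixed Hodge modules. Wei [Wei] proved it for *regular* mixed twistor $\mathcal D$-modules, and suggested that his proof should extend to the wild case. He also proved logarithmic and $\mathbb Q$-divisor variants, which we do not aim to subsume.

For nef and big $L$, (KS) fails already for $\mathcal E=\mathcal O_X$, by Ramanujam's example. The best results I know for nef $L$ are the following.

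* If $L$ is semiample, one can use the morphism it defines. For constant coefficients, the loss in (KS) is bounded by the defect of semismallness of this morphism; see [Som], [EV], [dCM].
* The lowest Hodge piece of a pure Hodge module satisfies Kawamata–Viehweg vanishing (Suh [Suh], L. Wu [LWu]).
* For arbitrary nef $L$, X. Wu [XWu] proved that $H^q(X,\Omega^p_X\otimes L)=0$ for $p+q>n+\max(\dim B_+(L),0)$, where $B_+(L)$ is the augmented base locus.

### New results

Let $L$ be nef and $A$ ample. The numerical dimension $\nu(L|_Z)$ of $L$ on a subvariety $Z$ is the largest $k$ with $L^k\cdot A^{\dim Z-k}\cdot Z>0$. Put
$$c(Z)=\dim Z-\nu(L|_Z),\qquad w(Z)=2\dim Z-\nu(L|_Z).$$

For a holonomic $\mathcal D_X$-module $M$ and $x\in X$, put
$$e_M(x)=\min\{j: H^{-j}(i_x^*M)\ne0\}\in\mathbb N\cup\{\infty\}.$$
Here $i_x^*$ is left adjoint to the direct image by $i_x:\{x\}\to X$. For regular $M$, it gives the stalk of the perverse de Rham complex; for example $e_{\mathcal O_X}=n$. The function $e_M$ is constructible, and its value $e_M(Z)$ at a general point of $Z$ is at least $\dim Z$. Define
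$$\boxed{\ \delta(M,L)=\max_{Z\subset X}\ \bigl(2\dim Z-\nu(L|_Z)-e_M(Z)\bigr).\ }$$

**Theorem A.** *Let $M$ be the $\mathcal D_X$-module underlying an irregular mixed Hodge module, or more generally a rescalable integrable mixed twistor $\mathcal D$-module in the sense of [Mo21]. For real numbers $a<b\le a+1$, put*
$$\operatorname{gr}_{a,b}M=\bigoplus_{k\in\mathbb Z}F^{\rm irr}_{b+k}M/F^{\rm irr}_{a+k}M .$$
*Then, for every nef line bundle $L$,*
$$\begin{aligned}
H^i(X,\operatorname{Dol}(\operatorname{gr}_{a,b}M)\otimes L)&=0&&\text{for } i>\delta(M,L),\\
H^i(X,\operatorname{Dol}(\operatorname{gr}_{a,b}M)\otimes L^{-1})&=0&&\text{for } i<-\delta(\mathbb DM,L).
\end{aligned}$$

If $L$ is ample, then $w(Z)=\dim Z$ and $\delta\le0$. The case $(a,b)=(\alpha-1,\alpha)$ is then the main theorem of [Sab24].

One also has $\delta\le0$ in many cases where $L$ need not be semiample. For instance, a simple module $M$ with support $X$ has $e_M(Z)>\dim Z$ for $Z\neq X$. So the full statement (KS) holds for such $M$ whenever $L$ is nef and big and $c(Z)\le1$ for all $Z$. This covers every nef and big line bundle on a surface.

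For a mixed twistor $\mathcal D$-module, $e$ and $\delta$ are defined in the same way, using fibres in the twistor category (§5).

**Theorem B.** *Let $\mathcal M$ be the $\mathcal R$-module underlying any mixed twistor $\mathcal D$-module on $X$, possibly wild and non-integrable, and let $z$ be the twistor parameter. For every nef line bundle $L$,*
$$\begin{aligned}
H^i(X,\operatorname{Dol}(\mathcal M/z\mathcal M)\otimes L)&=0&&\text{for } i>\delta(\mathcal M,L),\\
H^i(X,\operatorname{Dol}(\mathcal M/z\mathcal M)\otimes L^{-1})&=0&&\text{for } i<-\delta(\mathbb D\mathcal M,L).
\end{aligned}$$

Here are two geometric consequences. Let $D$ be a simple normal crossing divisor, and let $\varphi:X\to\mathbb P^1$ be a morphism whose pole divisor $P$ is supported in $D$. For $\alpha\in[0,1)\cap\mathbb Q$, let $\Omega^p(\log D,\varphi,\alpha)$ be the sheaf of $\omega\in\Omega^p_X(\log D)(\lfloor\alpha P\rfloor)$ such that $d\varphi\wedge\omega\in\Omega^{p+1}_X(\log D)(\lfloor\alpha P\rfloor)$. Let $r(Z)$ be the number of components of $D$ containing $Z$.

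**Corollary C.** *For nef $L$,*
$$\begin{aligned}
H^q(X,\Omega^p(\log D,\varphi,\alpha)\otimes L)&=0&&\text{for } p+q>\max_{Z\not\subset P}\,(w(Z)+r(Z)),\\
H^q(X,\Omega^p(\log D,\varphi,\alpha)\otimes L^{-1})&=0&&\text{for } p+q<2n-\max_{Z\not\subset D}w(Z).
\end{aligned}$$

In particular, Sabbah's ranges $p+q>n$ and $p+q<n$ remain valid when $L$ is nef and $B_+(L)\subset P$.

**Corollary D.** *For nef $L$ and $0\le p\le n$,*
$$H^q(X,\Omega_X^p\otimes L)=0\qquad\text{for }p+q>\max_{\dim Z\ge p}\,\bigl(2\dim Z-\nu(L|_Z)\bigr).$$

For $p=n$ this is Kawamata–Viehweg vanishing in the range $q>n-\nu(L)$. Since $c(Z)>0$ forces $Z\subset B_+(L)$, the bound is at most $\max(n,2\dim B_+(L))$. It is therefore strictly better than X. Wu's bound whenever $L$ is nef and big but not ample. For constant coefficients, the number $\delta$ is optimal on every semiample ray (§7).

### Method

We first prove a vanishing theorem for extensions by zero (§3). It combines Artin vanishing with a twist by a root of a section, an idea of Esnault–Viehweg [EV] also used in [Sai] and [Wei]. Universal hyperplanes let us avoid normal crossing and regularity hypotheses.

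Next we show that $c(Z)$ behaves like the fibre dimension of a morphism, although $L$ may define no morphism (§4). This allows an induction on strata and hyperplane sections (§5), modelled on the proofs of Lefschetz theorems for maps with large fibres. We work over a parameter space throughout, and obtain Theorem A from the rescaling family (§6).

## 2. Twistor modules

On a complex manifold $Y$, let $\mathcal R$ be the sheaf of rings on $Y\times\mathbb C_z$ generated by the holomorphic functions and the operators $\eth_y=z\partial_y$. Thus $\mathcal R/z\mathcal R=\mathcal A$. *Strict* means flat over $\mathcal O_{\mathbb C_z}$.

A *twistor module* is the left $\mathcal R$-module underlying a graded polarizable mixed twistor $\mathcal D$-module. Morphisms and complexes of twistor modules are understood to come from that category. We write $D^{\le k}$ for complexes with no cohomology in degrees $>k$.

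We use the following results of Mochizuki and Sabbah.

**(F1)** [Mo15, Ch. 7]. Mixed twistor $\mathcal D$-modules form an abelian category satisfying Kashiwara's equivalence. Taking the underlying $\mathcal R$-module is exact, and twistor modules are strict and holonomic. Away from a nowhere dense analytic subset of its support $Z$, a twistor module is the direct image of a locally free $\mathcal O_{Z\times\mathbb C}$-module. In particular, it vanishes if its restriction to one slice $z=z_0$ vanishes.

**(F2)** [Mo15, Chs. 7, 11, 13]. Twistor modules are preserved by $\mathcal H^if_\dagger$ for projective $f$, by pullback under projections, and by duality.

**(F3)** [Mo15, §2.1.2]. Let $\Sigma=\{t=0\}$ be a smooth hypersurface. Let $V_0\mathcal R$ be generated by the functions and the $z\xi$ with $\xi$ tangent to $\Sigma$. Near $z=0$, the module $\mathcal M(*\Sigma)$ has a unique exhaustive increasing filtration $(V_a)_{a\in\mathbb R}$ by coherent $V_0\mathcal R$-modules with the following properties. It is right continuous with locally discrete jumps, and $tV_a=V_{a-1}$. Each $\operatorname{gr}^V_a$ is strict and is locally killed by a product of operators
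$$-\eth_tt+\beta-az-\bar\beta z^2\qquad(\beta\in\mathbb C).$$
If $\Sigma$ is non-characteristic for $\mathcal M$, then the jumps are integers, $V_{<0}=\mathcal M$, and $t$ is injective on $\mathcal M/z\mathcal M$; see [Sab05, §3.7] and [Sab24, §3.5].

**(F4)** [Mo15, §§3.1, 3.3, 11.2]. For an effective divisor $D$ there are exact functors, local on $Y$, with natural morphisms
$$\mathcal M[!D]\to\mathcal M\to\mathcal M[*D]$$
that are isomorphisms off $D$. For $\star\in\{!,*\}$, the module $\mathcal M[\star D]$ depends only on the support of $D$ and on $\mathcal M(*D)$. These functors commute with closed embeddings and with pullback under projections, and $[\star D][\star D']=[\star(D+D')]$.

Let $\iota$ embed $Y$ in the total space of $\mathcal O(D)$ by the canonical section. Let $V_\bullet$ be the filtration (F3) of $\iota_\dagger\mathcal M$ along the zero section. Near $z=0$,
$$\iota_\dagger(\mathcal M[!D])=\mathcal R\otimes_{V_0\mathcal R}V_{<0},\qquad 
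\iota_\dagger(\mathcal M[*D])=\mathcal R\otimes_{V_0\mathcal R}V_0=\mathcal R\cdot V_0.\tag{1}$$
If $D$ is smooth, $\iota$ can be omitted. Note that a morphism which is an isomorphism off $D$ becomes an isomorphism after applying $[\star D]$.

**(F5)** [Mo15, §11.3]. Let $\mathcal V$ be a rank one regular meromorphic connection with poles on $D$ and unitary monodromy. Then $(\mathcal M\otimes\mathcal V)[\star D]$ is a twistor module. We write $\mathcal Mg^a$ for the twist by a real power of an equation $g$ of $D$.

**(F6)** [Mo15, §11.2]. Let $\mu:Y'\to Y$ be a projective modification that is an isomorphism over $Y\setminus D$. Every twistor module $\mathcal P=\mathcal P[!D]$ equals $\mu_\dagger\mathcal P'$ for a twistor module $\mathcal P'=\mathcal P'[!\mu^*D]$.

Write $\operatorname{Dol}(\mathcal M)=\operatorname{Dol}(\mathcal M/z\mathcal M)$, in degrees $-\dim Y,\dots,0$. By strictness this is an exact functor, so it extends to bounded complexes of twistor modules. We have $\operatorname{Dol}(\mathcal E)=\omega_Y\otimes^{\mathbf L}_{\mathcal A}\mathcal E$. Hence these complexes have coherent cohomology, and for proper $f$ the projection formula gives an $\mathcal O$-linear isomorphism
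$$\operatorname{Dol}(f_\dagger\mathcal M)\simeq Rf_*\operatorname{Dol}(\mathcal M).\tag{2}$$

For a smooth hypersurface $\Sigma=\{t=0\}$, put $\mathcal B=V_0\mathcal R/z=\operatorname{Sym}T_Y(-\log\Sigma)$. For a $\mathcal B$-module $\mathcal F$, put
$$\operatorname{Dol}_!(\mathcal F)=\bigl(\Omega^\bullet_Y(\log\Sigma)(-\Sigma)\otimes\mathcal F\bigr)[\dim Y].$$

**Lemma 2.1.** *If $t$ is injective on $\mathcal F$, the natural map $\operatorname{Dol}_!(\mathcal F)\to\operatorname{Dol}(\mathcal A\otimes_{\mathcal B}\mathcal F)$ is a quasi-isomorphism.*

*Proof.* In local coordinates, let $\xi$ and $\eta$ be the symbols of $\partial_t$ and $t\partial_t$. Then
$$\mathcal G:=\mathcal A\otimes_{\mathcal B}\mathcal F=\mathcal F[\xi]/(t\xi-\eta).$$
Both complexes are Koszul complexes, so it suffices to treat the $t$-direction. There the map is
$$(t,1):[\mathcal F\xrightarrow{\eta}\mathcal F]\longrightarrow[\mathcal G\xrightarrow{\xi}\mathcal G].$$
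Both cokernels are $\mathcal F/\eta\mathcal F$. Since $t$ is injective, so is $\mathcal F\to\mathcal G$, and hence so is the map on kernels. Finally, suppose $\xi P=(t\xi-\eta)(Q_0+\xi Q_1)$ with $Q_0\in\mathcal F$. Then $\eta Q_0=0$, and $P=tQ_0$ in $\mathcal G$. So the map on kernels is onto. ∎

For a bounded complex $\mathcal C$ of twistor modules and an effective divisor $D$, put $\mathcal C_D=\operatorname{Cone}(\mathcal C[!D]\to\mathcal C)$.

**Lemma 2.2.** *Let $H$ be a smooth hypersurface, non-characteristic for every term of $\mathcal C$. There is a distinguished triangle*
$$\operatorname{Dol}(\mathcal C_H)[-2]\to\operatorname{Dol}(\mathcal C)\to\operatorname{Dol}(\mathcal C[!H])\otimes\mathcal O(H)\xrightarrow{+1}.$$

*Proof.* Put $\mathcal E=\mathcal C/z\mathcal C$. By (F3), (1) and Lemma 2.1, $\operatorname{Dol}(\mathcal C[!H])\simeq\operatorname{Dol}_!(\mathcal E)$. An equation of $H$ is injective on the terms of $\mathcal E$. Therefore the sequences
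$$0\to\Omega^\bullet_Y(\log H)(-H)\to\Omega^\bullet_Y\to\Omega^\bullet_H\to0,\qquad
0\to\Omega^\bullet_Y\to\Omega^\bullet_Y(\log H)\to\Omega_H^{\bullet-1}\to0$$
give exact sequences of complexes after tensoring with $\mathcal E$. The first identifies $\operatorname{Dol}(\mathcal C_H)$ with $(\Omega_H^\bullet\otimes\mathcal E)[\dim Y]$. The second then gives the triangle. ∎

## 3. Vanishing for extensions by zero

Let $S$ be a complex manifold and $\pi:X\times S\to S$ the projection. Divisors and line bundles on $X$ are pulled back without change of notation.

**Lemma 3.1.** *Let $D$ be an effective divisor on $X\times S$ containing a $\pi$-ample effective divisor $H$. If $\mathcal N=\mathcal N[*D]$ is a twistor module, then $R\pi_*\operatorname{Dol}(\mathcal N)\in D^{\le0}$.*

*Proof.* We may shrink $S$, so that (1) holds for $z$ in a fixed disc. For $a>0$, the polynomials $\beta-az-\bar\beta z^2$ in (F3) are nonzero, and only countably many occur. Choose $z_0\neq0$ in the disc avoiding their roots.

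At points of $z=z_0$, the operator $\eth_tt$ is invertible on $\operatorname{gr}^V_a$ for all $a>0$. So $V_a=V_{<a}+\eth_tV_{a-1}$ there, and $V_0$ generates the whole localized module. Hence the holonomic $\mathcal D$-module $N=\mathcal N/(z-z_0)\mathcal N$ satisfies $N=N(*D)$.

By Malgrange [Mal, Th. II.3.1], $N$ has a global good filtration $F_\bullet N$. Thus $N=\varinjlim_{j,l}F_jN\otimes\mathcal O(lH)$. Relative Serre vanishing gives $R^i\pi_*(\Omega_X^k\otimes N)=0$ for $i>0$ and all $k$. Therefore $\pi_\dagger N\in D^{\le0}$.

The module $(\mathcal H^i\pi_\dagger\mathcal N)/(z-z_0)$ injects into $\mathcal H^i\pi_\dagger N$. By (F1) and (F2), it follows that $\pi_\dagger\mathcal N\in D^{\le0}$. Taking the cone of multiplication by $z$, we get $R\pi_*C\in D^{\le0}$, where $C$ is the relative Dolbeault complex, in degrees $-n,\dots,0$. Finally, $\operatorname{Dol}(\mathcal N)$ has a finite filtration with quotients $C\otimes\pi^*\Omega_S^j[\dim S-j]$. ∎

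Call $a\in\mathbb R$ *clean* for $(\mathcal M,D)$ if, for local equations $g$ of $D$, the map
$$(\mathcal Mg^a)[!D]\to(\mathcal Mg^a)[*D]$$
is an isomorphism. By (F1), this can be checked near $z=0$. In the notation of (1), uniqueness in (F3) gives
$$V_b\bigl(\iota_\dagger(\mathcal Mg^a)\bigr)=V_{b+a}\cdot t^a.\tag{3}$$
So every $a$ that is not a jump of $V_\bullet$ is clean.

**Lemma 3.2.** *Let $L$ be a line bundle on $Y$, and let $s\in H^0(Y,L^m)$ have divisor $D$. Give $L(*D)$ the connection for which $s$ is flat. If every $a\in(-1/m,0)$ is clean for $(\mathcal M,D)$, then*
$$\operatorname{Dol}\bigl((\mathcal M\otimes L)[*D]\bigr)\simeq\operatorname{Dol}(\mathcal M[!D])\otimes L.$$

*Proof.* Work on the total space of $L^m$, and put $\mathcal G_a=\mathcal A\otimes_{\mathcal B}(V_a/zV_a)$. Define $\mathcal G_{<a}$ similarly. Twisting by $t^a$ changes the action of $V_0\mathcal R$ only by multiples of $z$. So by (1) and (3), the map $\mathcal G_{<a}\to\mathcal G_a$ is an isomorphism whenever $a$ is clean. Hence $\mathcal G_{-1/m}\to\mathcal G_{<0}$ is an isomorphism, being locally a finite composite of such maps.

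The pullback of $L$ to the total space has a logarithmic connection for which the tautological section of $L^m$ is flat. It restricts to the given connection under $\iota$, and a local frame of $L$ behaves as $t^{-1/m}$. The projection formula, (1) and (3) now give global isomorphisms
$$\iota_\dagger\bigl((\mathcal M\otimes L)[*D]\bigr)/z\simeq\mathcal G_{-1/m}\otimes L\simeq\mathcal G_{<0}\otimes L\simeq\bigl(\iota_\dagger(\mathcal M[!D])/z\bigr)\otimes L.$$
Apply $\operatorname{Dol}$, use (2), and push forward to $Y$. ∎

In the next lemma we denote divisors by their equations.

**Lemma 3.3.** *Let $a$ be clean for $(\mathcal M,g)$, and let $\mathcal M'$ be the pullback of $\mathcal M$ to $Y\times\mathbb C_h$. Then $a$ is clean for $(\mathcal M',g)$. If $a\notin\mathbb Z$, it is also clean for $(\mathcal M',gh)$.*

*Proof.* The first claim follows from (F4). The module $\mathcal P=(\mathcal M'g^a)[!g]=(\mathcal M'g^a)[*g]$ is pulled back from $Y$, so its $V$-filtration along $h$ jumps only at integers. For $a\notin\mathbb Z$, we can therefore put
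$$\mathcal Q=(\mathcal Ph^a)[!h]=(\mathcal Ph^a)[*h].$$
Off $h=0$, the module $\mathcal Q$ is locally isomorphic to $\mathcal P$. So the maps $\mathcal Q[!g]\to\mathcal Q\to\mathcal Q[*g]$ are isomorphisms there. Apply $[!h]$ to the first and $[*h]$ to the second. We find that $\mathcal Q[!gh]\to\mathcal Q\to\mathcal Q[*gh]$ are isomorphisms everywhere. Since $\mathcal Q(*gh)=\mathcal M'(*gh)(gh)^a$, this proves the claim. ∎

**Proposition 3.4.** *Let $L$ be a line bundle and $E\geq0$ a divisor on $X$, such that $mL-E$ is ample for all large $m$. For every twistor module $\mathcal M$ on $X\times S$,*
$$R\pi_*\bigl(\operatorname{Dol}(\mathcal M[!E])\otimes L\bigr)\in D^{\le0}.$$

*Proof.* Since $X$ is compact, after shrinking $S$ the jumps of the $V$-filtration along $E$ form a discrete set. Choose $m$ such that $mL-E$ is ample and every number in $(-1/m,0)$ is clean for $(\mathcal M,E)$. Choose $\ell$ such that $\ell(mL-E)$ is very ample.

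Let $G\subset H^0(X,\ell(mL-E))^{n+1}$ be the nonempty open set of tuples $(v_0,\dots,v_n)$ with no common zero. On $X\times S\times G$, let $H_i$ be the divisor $\{v_i(x)=0\}$ and let $\mathcal M'$ be the pullback of $\mathcal M$. Let $\pi'$ be the projection to $S\times G$. The linear system has no base point, so local equations $h_0,\dots,h_n$ of the $H_i$ are part of a system of fibre coordinates over $X\times S$.

For a subset $I\subset\{0,\dots,n\}$ with $k=|I|\geq1$, put
$$D_I=k\ell E+\sum_{i\in I}H_i .$$
This is the divisor of a section of $L^{k\ell m}$. Let $a\in(-1/(k\ell m),0)$. Then $a\notin\mathbb Z$, and $a$ is clean for $(\mathcal M,k\ell E)$ because $k\ell a\in(-1/m,0)$. By repeated use of Lemma 3.3, $a$ is clean for $(\mathcal M',D_I)$. Lemmas 3.2 and 3.1 give
$$R\pi'_*\bigl(\operatorname{Dol}(\mathcal M'[!D_I])\otimes L\bigr)\in D^{\le0}.$$

The Čech complex
$$\cdots\to\bigoplus_{|I|=2}\mathcal M'[!D_I]\to\bigoplus_{|I|=1}\mathcal M'[!D_I]\to\mathcal M'[!E]\to0$$
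is exact, since near any point one of the $H_i$ is empty. Hence $R\pi'_*(\operatorname{Dol}(\mathcal M'[!E])\otimes L)\in D^{\le0}$.

The Higgs field of $\mathcal M'[!E]$ is zero in the directions of $G$. So the $\mathcal O$-module pullback of $\operatorname{Dol}(\mathcal M[!E])$ is a direct summand of $\operatorname{Dol}(\mathcal M'[!E])$, namely the part of top degree along $G$. Now take the derived restriction to a point of $G$. This is an iterated cone of multiplications by coordinates, so it commutes with $R\pi'_*$ and preserves $D^{\le0}$. The proposition follows. ∎

## 4. Numerical dimension on subvarieties

From now on $L$ is nef. We use standard facts from [Laz]: Kodaira's lemma, and the equivalence of $c(Z)=0$ with bigness of $L|_Z$. Recall also that $L^k\cdot A^{\dim Z-k}\cdot Z>0$ exactly for $0\le k\le\nu(L|_Z)$.

**Lemma 4.1.** *Every subvariety $Z$ has a dense Zariski open subset $U$ such that $c(W)\le c(Z)$ for each subvariety $W\subset Z$ meeting $U$.*

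*Proof.* Put $c=c(Z)$. We may assume $c<\dim Z$. Embed $X$ by a very ample $A$. Let $\Gamma$ be the Grassmannian of linear subspaces of codimension $c$, and put
$$I=\{(x,\Lambda)\in Z\times\Gamma:x\in\Lambda\}.$$
Over a dense open subset of $\Gamma$, the fibres $Z\cap\Lambda$ form a flat family of integral varieties, and $L$ is big on each of them. By Kodaira's lemma, each fibre carries a nonzero section of $mL-A$ for some $m$. By semicontinuity and the uncountability of $\mathbb C$, one $m$ works for all these fibres.

Generic base change then gives a nonzero section $\sigma$ of $mL-A$ on the preimage in $I$ of a dense open subset of $\Gamma$. Let $I^\circ$ be the open set where $\sigma$ is defined and does not vanish. Its image $U\subset Z$ is open, because $I\to Z$ is a Grassmann bundle.

Let $x\in W\cap U$. We may assume $\dim W>c$. For general $\Lambda$ through $x$, we have $(x,\Lambda)\in I^\circ$, and $W\cap\Lambda$ has pure dimension $\dim W-c$. Let $C$ be a component of $W\cap\Lambda$ through $x$. Then $\sigma|_C\ne0$, so $L|_C$ is big. Since $L$ is nef,
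$$L^{\dim W-c}\cdot A^c\cdot W\ \ge\ L^{\dim C}\cdot C>0 .$$
Thus $c(W)\le c$. ∎

The next lemma is the analogue of the semicontinuity of fibre dimension.

**Lemma 4.2.** *Let $Z_r$ be the union of the subvarieties $W\subset Z$ with $c(W)\ge r$. Then $Z_r$ is Zariski closed, and each of its components $W'$ has $c(W')\ge r$.*

*Proof.* Let $W'$ be a component of the closure of $Z_r$. Take $U\subset W'$ as in Lemma 4.1, disjoint from the other components. Some $W$ with $c(W)\ge r$ meets $U$, and this $W$ lies in $W'$. So $c(W')\ge r$, and $W'\subset Z_r$. ∎

**Lemma 4.3.** *Fix $Z$, and let $H$ be a general member of a very ample linear system. Every subvariety $W\subset Z\cap H$ with $c(W)>0$ lies in a subvariety $W'\subset Z$ with $w(W')\ge w(W)+2$.*

*Proof.* The sets $Z_r$ have finitely many components altogether. Choose $H$ containing none of them, and meeting each one of dimension $\ge2$ in an irreducible set.

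Let $W'$ be a component of $Z_{c(W)}$ containing $W$. Then $W'\ne W$ and $c(W')\ge c(W)$. If $\dim W'\ge\dim W+2$, we are done, because $w=\dim+c$.

Otherwise $\dim W'=\dim W+1\ge2$, and $W=W'\cap H$ as sets. Computing numerical dimensions with $A=H$ gives
$$\nu(L|_W)=\min\bigl(\nu(L|_{W'}),\dim W\bigr).$$
Since $c(W)>0$, we get $\nu(L|_W)=\nu(L|_{W'})$. Hence $w(W')=w(W)+2$. ∎

## 5. The theorem in families, and Theorem B

Let $\mathcal K$ be a twistor module on $X\times S$. Call a subset $T\subset X$ *basic* if $T=(D_1\cap\dots\cap D_r)\setminus D_0$ for effective divisors $D_i$ on $X$, with $r\geq0$. Define the complex
$$\mathcal K_T=\bigl(\cdots(\mathcal K[!D_0])_{D_1}\cdots\bigr)_{D_r}.$$
It plays the role of the extension by zero of the restriction of $\mathcal K$ to $T\times S$. The operations in this definition commute with each other.

Up to quasi-isomorphism, $\mathcal K_T$ depends only on $T$. Indeed, off $D_0$ its cohomology is supported on $T\times S$. So $\mathcal K_T[!D]$ is acyclic off $D_0$ if $D\supset T$, and $(\mathcal K_T)_D$ is acyclic off $D_0$ if $D\cap T=\emptyset$. These complexes are fixed by $[!D_0]$, hence are acyclic everywhere. Thus two presentations of $T$ both give the same complex as their union.

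For every effective divisor $D$ there is a triangle
$$\mathcal K_{T\setminus D}\to\mathcal K_T\to\mathcal K_{T\cap D}\xrightarrow{+1}.\tag{4}$$

**Theorem 5.1.** *Let $e:X\to\mathbb Z\cup\{\infty\}$ be a constructible function, with generic value $e(Z)$ on $Z$. Assume that, for every subvariety $Z$, there is an effective divisor $D\not\supset Z$ such that*
$$\mathcal K_{Z\setminus D}\in D^{\le\dim Z-e(Z)}.\tag{5}$$
*Then, for nef $L$,*
$$R^i\pi_*(\operatorname{Dol}(\mathcal K)\otimes L)=0\qquad\text{for } i>\max_Z\,(w(Z)-e(Z)).$$

*Proof.* For basic $T$, put $h^i(T)=R^i\pi_*(\operatorname{Dol}(\mathcal K_T)\otimes L)$. Let $\delta(T)$ be the maximum of $w(W)-e(W)$ over the subvarieties $W$ whose generic point lies in $T$. We prove that $h^i(T)=0$ for $i>\delta(T)$, by Noetherian induction on $\overline T$. The empty case is trivial.

Let $Z$ be a component of $\overline T$, and put $d=\dim Z$. Choose $D\not\supset Z$ such that (5) holds, $T\setminus D=Z\setminus D$, and $e$ is constant on $Z\setminus D$. These properties persist when $D$ is enlarged to another divisor not containing $Z$.

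The induction hypothesis applies to $T\cap D$. By (4), it remains to treat $U=Z\setminus D$. If $e(Z)=\infty$, then $\mathcal K_U$ is acyclic. Otherwise put $k=d-e(Z)$. Then $\mathcal K_U\in D^{\le k}$ and $k\le\delta(U)$.

*Case 1: $c(Z)=0$.* Take an embedded resolution $\mu:X'\to X$ of $Z$ that is an isomorphism outside $\operatorname{Sing}Z$. Let $Z'$ be the strict transform. The bundle $L'=\mu^*L|_{Z'}$ is nef and big, so $m_0L'\sim A+E_1$ for some $m_0>0$, with $A$ ample and $E_1$ effective.

Enlarge $D$ so that it contains $\operatorname{Sing}Z$ and $\mu(E_1)$. For large $N$, put
$$E=NE_1+\mu^*D|_{Z'}.$$
Its support is $Z'\cap\mu^{-1}(D)$, and $Nm_0L'-E\sim NA-\mu^*D|_{Z'}$ is ample. Since $L'$ is nef, $mL'-E$ is ample for all $m\ge Nm_0$.

Each cohomology module $\mathcal P$ of $\mathcal K_U$ is supported on $Z\times S$ and satisfies $\mathcal P=\mathcal P[!D]$. By (F6) and Kashiwara's equivalence, it is the direct image of a twistor module $\mathcal P'=\mathcal P'[!E]$ on $Z'\times S$. Proposition 3.4 on $Z'$, together with (2), gives $R\pi_*(\operatorname{Dol}(\mathcal P)\otimes L)\in D^{\le0}$. Hence $h^i(U)=0$ for $i>k$, as required.

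*Case 2: $c(Z)>0$.* Choose a smooth very ample $H\not\supset Z$ as in Lemma 4.3, such that $H\times S$ is non-characteristic for all terms of $\mathcal K_U$. This is possible: their characteristic varieties lie in the union of the conormal bundles of countably many submanifolds, and by Sard's theorem almost every $H\times S$ is transverse to all of these.

Lemma 2.2 gives an exact sequence
$$h^{i-2}(U\cap H)\to h^i(U)\to R^i\pi_*\bigl(\operatorname{Dol}(\mathcal K_U[!H])\otimes L(H)\bigr).$$
The bundle $L(H)$ is ample and $\mathcal K_U[!H]\in D^{\le k}$. By Proposition 3.4 with $E=0$, the last term vanishes for $i>k$. By induction, it now suffices to show that
$$\delta(U\cap H)\le\delta(U)-2 .$$

Let $W\subset Z\cap H$ be a subvariety meeting $U$. If $c(W)=0$, then $w(W)\le d-1\le w(Z)-2$. If $c(W)>0$, Lemma 4.3 gives $W\subset W'\subset Z$ with $w(W)\le w(W')-2$, and $W'$ meets $U$. Since $e$ is constant on $U$, the inequality follows. ∎

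For a twistor module $\mathcal M$ on $X$, define
$$e_{\mathcal M}(x)=\min\{j:\mathcal H^{-j}(\mathcal M_{\{x\}})\ne0\}.$$
This is the function used to define $\delta(\mathcal M,L)$ in Theorem B.

**Lemma 5.2.** *The function $e_{\mathcal M}$ is constructible, $e_{\mathcal M}(Z)\ge\dim Z$, and (5) holds for $\mathcal K=\mathcal M$ and $e=e_{\mathcal M}$.*

*Proof.* Let $d=\dim Z$. By (F1), choose $D\not\supset Z$ such that $U=Z\setminus D$ is smooth and each $\mathcal H^j(\mathcal M_U)$ is, off $D$, the direct image of a locally free module on $U\times\mathbb C$.

For a locally free twistor module $\mathcal P$ and a smooth hypersurface $H$, formula (1) shows that $\mathcal P[!H]\to\mathcal P$ is onto, with kernel the direct image of $\mathcal P|_H$. Cut out a point $x\in U$ locally by $d$ transverse hypersurfaces. We find that $\mathcal H^{j-d}(\mathcal M_{\{x\}})$ is the direct image of the fibre at $x$ of the $j$-th locally free module.

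Since $\mathcal M_U=\mathcal M_U[!D]$, it follows that $\mathcal H^{j-d}(\mathcal M_{\{x\}})=0$ if and only if $\mathcal H^j(\mathcal M_U)=0$. So $e_{\mathcal M}$ is constant on $U$, and (5) holds. Finally, $\mathcal M_U\in D^{\le0}$ by construction, so $e_{\mathcal M}(Z)\geq d$. ∎

**Proof of Theorem B.** The first assertion is Theorem 5.1 with $S$ a point.

For a coherent $\mathcal A$-module $\mathcal E$, put $\mathcal E^\vee=R\mathcal Hom_{\mathcal A}(\mathcal E,\mathcal A)\otimes\omega_X^{-1}[n]$. Then
$$\operatorname{Dol}(\mathcal E^\vee)\simeq R\mathcal Hom_{\mathcal A}(\mathcal E,\mathcal O_X)[n]\simeq R\mathcal Hom_{\mathcal O_X}(\operatorname{Dol}(\mathcal E),\omega_X[n]).$$
Serre duality gives
$$H^i(X,\operatorname{Dol}(\mathcal E)\otimes L^{-1})^*\simeq H^{-i}(X,\operatorname{Dol}(\mathcal E^\vee)\otimes L).\tag{6}$$
By strictness, $(\mathcal M/z)^\vee=\mathbb D\mathcal M/z$ up to the sign of the Higgs field. This sign does not affect the isomorphism class of $\operatorname{Dol}$. So the second assertion follows from the first, applied to $\mathbb D\mathcal M$. ∎

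## 6. Proof of Theorem A

An integrable twistor module carries a compatible action of $z^2\partial_z$. Put $\rho(x,\tau,z)=(x,z/\tau)$ for $\tau\neq0$. An integrable $\mathcal M$ on $X$ is *rescalable* if $\rho^*\mathcal M$ extends to an integrable twistor module $\mathcal N$ on $X\times\mathbb C_\tau$. Irregular mixed Hodge modules are rescalable [Sab24, §3.5].

Put $M=\mathcal M/(z-1)\mathcal M$ and $R_a(M)=\bigoplus_kF^{\rm irr}_{a+k}M\,z^k$. We use three more known facts.

**(F7)** [Sab05, §7.3], [Mo15, Chs. 3, 11]. For an integrable twistor module, the numbers $\beta$ in (F3) are zero and $V_\bullet$ is stable under $z^2\partial_z$. Both (F3) and (1) then hold over all of $\mathbb C_z$. The functors $[\star D]$ preserve integrability.

**(F8)** [Mo21, Th. 1.5, Cor. 1.6]. Let $V^\tau_\bullet$ be the $V$-filtration of $\mathcal N(*\tau)$ along $\tau=0$. Then $V^\tau_a/(\tau-z)V^\tau_a$ is the analytification of $R_a(M)$, compatibly with inclusions. Conventions differ by an overall shift of $a$, which does not affect Theorem A.

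**(F9)** [Mo21, Cor. 6.55], as recalled in [Sab24, §3.5]. The dual $\mathbb D\mathcal M$ is rescalable. The dual of $R_a(M)$ is concentrated in degree zero and equals $R_{a'}(\mathbb DM)$, where $a'=-a-1-\varepsilon$ for small $\varepsilon>0$.

Write $\delta=\delta(M,L)$.

*Step 1: $e_{\mathcal M}=e_M$.* By (F7), the $V$-filtrations of an integrable module induce the Kashiwara–Malgrange filtrations at $z=1$. So restriction to $z=1$ turns $[!D]$ into the usual extension by zero of $\mathcal D$-modules. Hence it turns $\mathcal M_{\{x\}}$ into the direct image of $i_x^*M$. By (F1), $e_{\mathcal M}=e_M$.

*Step 2: rescaling commutes with $[!D]$ on $\tau\neq0$* (compare [Mo21, Th. 1.8]). Work after the embedding $\iota$ of (F4). The map $\rho$ is flat. For real $s$, the operator $\eth_tt+sz$ acts on a rescaled module as $\tau$ times the pullback of $\eth_tt+sz$. By (F7), $\rho^*V_\bullet$ therefore has the properties in (F3), so it is the $V$-filtration of the rescaled module. Since $\tau$ is a unit, formula (1) and its natural maps commute with $\rho^*$. Iterating, we get
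$$\mathcal N_T|_{\tau\ne0}\simeq\rho^*(\mathcal M_T)\qquad\text{for every basic }T.\tag{7}$$

*Step 3: vanishing for the lattices $V^\tau_a$.* Fix $a\in\mathbb R$. Choose $\varepsilon>0$ with $V^\tau_{<a+\varepsilon}=V^\tau_a$, and put
$$\mathcal K=(\mathcal N\tau^{a+\varepsilon})[!\tau].$$
The cohomology modules of $\mathcal K_T$ are fixed by $[!\tau]$, so they vanish as soon as they vanish on $\tau\ne0$. There $\mathcal K$ is locally isomorphic to $\mathcal N$. By (7), Lemma 5.2 and Step 1, $\mathcal K$ satisfies (5) with $e=e_M$ and $S=\mathbb C_\tau$.

By (1) and (3), $\mathcal K/z\mathcal K=\mathcal A\otimes_{\mathcal B}(V^\tau_a/zV^\tau_a)$. Since $V^\tau_a/\tau V^\tau_a$ is strict, $\tau$ is injective on $V^\tau_a/zV^\tau_a$. Theorem 5.1 and Lemma 2.1 give
$$R\pi_*\bigl(\operatorname{Dol}_!(V^\tau_a/zV^\tau_a)\otimes L\bigr)\in D^{\le\delta}\qquad\text{for all }a\in\mathbb R.\tag{8}$$

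*Step 4: restriction to $\tau=0$.* Let $a<b\le a+1$ and $\mathcal E=\operatorname{gr}_{a,b}M$. The module $V^\tau_b/V^\tau_a$ is strict and killed by $\tau$. By (F8), its quotient by $z$ is $R_b(M)/R_a(M)=\mathcal E$. So there is an exact sequence
$$0\to V^\tau_a/zV^\tau_a\to V^\tau_b/zV^\tau_b\to\mathcal E\to0 .$$
By (8), $H^i(X,\operatorname{Dol}_!(\mathcal E)\otimes L)=0$ for $i>\delta$.

Let $\eta$ be the endomorphism of $\mathcal E$ induced by $\tau\eth_\tau$. Separating the forms that contain $d\tau/\tau$ gives
$$\operatorname{Dol}_!(\mathcal E)\simeq\operatorname{Cone}\bigl(\eta:\operatorname{Dol}(\mathcal E)\to\operatorname{Dol}(\mathcal E)\bigr),$$
where the complexes on the right are taken on $X$. Hence $\eta$ is surjective on $H^i(X,\operatorname{Dol}(\mathcal E)\otimes L)$ for $i>\delta$. By (F3) and (F7), $\eta$ is nilpotent. So these groups vanish, which is the first assertion.

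*Step 5: duality.* Dualize the sequence $0\to R_a(M)\to R_b(M)\to\mathcal E\to0$. By (F9), the dual of the first map is a map $R_{b'}(\mathbb DM)\to R_{a'}(\mathbb DM)$. It is the inclusion, since it is the identity after inverting $z$. Thus $\mathcal E^\vee\simeq\operatorname{gr}_{b',a'}\mathbb DM$, up to the sign of the Higgs field, and $b'<a'\le b'+1$. The second assertion follows from (6) and the first assertion for $\mathbb DM$. ∎

## 7. Corollaries and sharpness

**Proof of Corollary C.** The module $M=(\mathcal O_X(*D),d+d\varphi)$ underlies an irregular mixed Hodge module. By [ESY, Cor. 1.4.5], as explained in [Sab24, §4.3],
$$\operatorname{Dol}(\operatorname{gr}_{\alpha-1,\alpha}M)\simeq\bigoplus_p\Omega^p(\log D,\varphi,\alpha)[n-p].$$

Near a point of $P$, the function $\varphi$ is the inverse of a monomial in suitable coordinates. So $M$ is its own extension by zero across $P$, and $e_M=\infty$ on $P$. Off $P$, the module $M$ is locally isomorphic to $\mathcal O_X(*D)$, so $e_M(x)=n-r(\{x\})$.

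The dual $\mathbb DM$ is the extension by zero of a flat line bundle on $X\setminus D$. So $e_{\mathbb DM}$ equals $n$ off $D$ and $\infty$ on $D$. Apply Theorem A with $i=p+q-n$. ∎

**Proof of Corollary D.** Put $w_p=\max_{\dim Z\ge p}w(Z)$. Consider the sets $X_r$ of Lemma 4.2, and let $B$ be the union of those of their components $W'$ with $w(W')>w_p$. Then $B$ is closed, and all its components have dimension $<p$.

Every subvariety $W$ lies in a component $W'$ of $X_{c(W)}$, and $w(W')\ge w(W)$. Hence $w(W)\le w_p$ whenever $W\not\subset B$.

Take a projective birational morphism $\mu:X'\to X$, an isomorphism off $B$, with $X'$ smooth and $D=\mu^{-1}(B)_{\rm red}$ a simple normal crossing divisor. Numerical dimension is invariant under birational pullback. Apply the second part of Corollary C to $\mu^*L$, with $\varphi=0$. By Serre duality,
$$H^q\bigl(X',\Omega^p_{X'}(\log D)(-D)\otimes\mu^*L\bigr)=0\qquad\text{for }p+q>w_p .$$
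Finally, there is a triangle
$$R\mu_*\Omega^p_{X'}(\log D)(-D)\to\Omega^p_X\to\underline\Omega^p_B\xrightarrow{+1},$$
and the Du Bois complex $\underline\Omega^p_B$ vanishes for $p>\dim B$ [PeSt, §7.3]. The projection formula completes the proof. ∎

**Proposition 7.1 (sharpness).** *Let $L$ be semiample, and put $\delta=\delta(\mathcal O_X,L)$. For large and divisible $m$, we have $\delta(\mathcal O_X,L^m)=\delta$ and*
$$\bigoplus_{p+q=n+\delta}H^q(X,\Omega^p_X\otimes L^m)\ne0.$$

*Proof.* Replacing $L$ by a positive power does not change $\delta$. So we may assume $L=f^*\mathcal O(1)$ for a morphism $f:X\to\mathbb P^N$. Then $\nu(L|_Z)=\dim f(Z)$, and $\delta$ is the defect of semismallness of $f$.

By de Cataldo–Migliorini ([dCM]; see [PoSch, Prop. 11.2]), $\delta$ is the largest integer with $\mathcal H^\delta f_\dagger\mathcal O_X\neq0$. By (2),
$$R^\delta f_*\operatorname{Dol}(\mathcal O_X)=\mathcal H^0\operatorname{Dol}(\mathcal H^\delta f_\dagger\mathcal O_X).$$
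This coherent sheaf is nonzero, since the lowest Hodge piece contributes a direct summand. For large $m$, Serre's theorems give
$$H^\delta(X,\operatorname{Dol}(\mathcal O_X)\otimes L^m)=H^0\bigl(\mathbb P^N,R^\delta f_*\operatorname{Dol}(\mathcal O_X)\otimes\mathcal O(m)\bigr)\ne0.\qquad∎$$
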